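\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}

\title{The Generic Capacity Region of Individual Key Rates\\ in Vector Linear Secure Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
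In Vector Linear Secure Aggregation (VLSA), $K$ users hold inputs over $\Fq$ and correlated keys, and each sends one message to a server. The server must recover $M$ linear combinations $\bF\bW$ of the inputs and learn nothing about $N$ further combinations $\bG\bW$. The optimal message rate and total key rate are known. The optimal sizes of the individual keys were left open by Yuan and Sun. Our main result determines the capacity region of individual key rates over large fields, up to a vanishing error, for every $\bF$ and all but a vanishing fraction of the matrices $\bG$. The region is an explicit polyhedron, and the optimal common key rate is $N/(K-M)$. This improves on the best known schemes by a factor that is unbounded in $K$. The scheme has perfect secrecy and uses nonlinear keys. We also settle the question of Yuan and Sun whether either of the bounds $1/2$ and $2/3$ is tight when $W_1+W_2+W_3$ is computed and $W_1+2W_2+3W_3$ is protected. Neither is: the optimal rate lies between $6/11$ and $0.563$. Over large prime fields it converges to the reciprocal of the Katz--Tao sum-difference exponent. The same argument shows that a solution for all $\bG$ would decide the arithmetic Kakeya conjecture.
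\end{abstract}

\section{Introduction}
Secure aggregation allows a server to compute a function of data held by many users without learning the data itself. It is a standard component of federated learning \cite{Bonawitz}. Information theoretic security is paid for with correlated random keys, which must be delivered to the users in advance, stored by them, and discarded after one use. The size of each user's key is therefore a basic measure of cost. For secure summation, where the server learns the sum and nothing else, every user needs a key as long as its input \cite{ZhaoSun}. Optimal rates are also known for several extensions, including groupwise keys \cite{Groupwise}, hierarchical networks \cite{Hierarchical}, and protection of selected inputs \cite{Weakly}.

Yuan and Sun \cite{YuanSun} introduced Vector Linear Secure Aggregation (VLSA), in which both the computed and the protected functions are arbitrary linear maps. User $k\in[K]$ holds an input $W_k$, the $k^{th}$ row of a matrix $\bW$ over $\Fq$. The server wants $\bF\bW$ and must learn nothing about $\bG\bW$. Here $\bF$ has $M$ rows, $\bG$ has $N$ rows, and all $M+N$ rows are linearly independent. It is shown in \cite{YuanSun} that the optimal message rate is $1$ and the optimal total key rate is $N$. The individual key rate is posed there as an open problem, along with a small unsolved instance:
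\begin{align}
\bF=[1\ \ 1\ \ 1],\qquad \bG=[1\ \ 2\ \ 3]\label{eq:YS}
\end{align}
over $\mathbb{F}_5$. For \eqref{eq:YS}, Yuan and Sun place the optimal common key rate between $1/2$ and $2/3$ and leave open whether either bound is tight.

To our knowledge, the best general result is that of Hu and Ulukus \cite{HuUlukus}. They show that it suffices to give keys of rate $1$ to the users in any set $T$ with $\rk([\bF_T;\bG_T])=\rk(\bF_T)+N$, and no keys to the others. They also show that the minimal such sets give corner points of the capacity region. Time-sharing among these points yields their achievable region, which gives the rate $2/3$ for \eqref{eq:YS}.

Our main result, Theorem \ref{thm:main}, determines the capacity region over large fields for every $\bF$ and almost every $\bG$. The region is described by one inequality for each subset of users. It can be much larger than the time-sharing region. For example, let $K=2M$ and $N=1$, and let $\bF$ generate an MDS code. Time-sharing needs a common key rate above $1/2$, whereas the optimum tends to $1/M$. Theorem \ref{thm:YS} shows that neither bound of \cite{YuanSun} is tight for \eqref{eq:YS}, and reduces the gap from $1/6$ to less than $0.018$. We do not find the exact value for \eqref{eq:YS}, or a formula that covers every $\bG$. Theorem \ref{thm:kakeya} explains the difficulty. For a family of instances with fixed integer coefficients, which includes \eqref{eq:YS}, the optimal key rates converge to the reciprocals of the sum-difference exponents of additive combinatorics \cite{KatzTao,GreenRuzsa}.

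The keys in our scheme take values in small subsets of $\Fq$. These subsets must be almost closed under the arithmetic specified by $\bF$, so that short keys can cancel at the server. At the same time $\bG$ must spread them over its entire range, so that the protected function is hidden. We build the subsets from monomials in the coefficients of $\bF$, an idea that comes from interference alignment \cite{CadambeJafar,Motahari}. Additively structured subsets of prime fields were used by Con and Tamo \cite{ConTamo} to repair Reed--Solomon codes. The closest analogue of Theorem \ref{thm:main} that we know is Tao's result \cite{Tao} that sum-difference exponents over $\mathbb{Q}$ approach $2$ when the target slope is arithmetically complex. Theorems \ref{thm:YS} and \ref{thm:kakeya} rest on a reduction of arbitrary VLSA schemes to additive keys, after which arguments of Katz and Tao \cite{KatzTao}, Ruzsa \cite{Ruzsa}, Lemm \cite{Lemm}, and Green and Ruzsa \cite{GreenRuzsa} apply. We give those arguments in full, and we claim no new bound on the exponents themselves.

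\section{Notation}
$\Fq$ is the field with $q$ elements, and $[n]=\{1,\dots,n\}$. The rank of a matrix is $\rk(\cdot)$, and $[\bF;\bG]$ is $\bF$ stacked on top of $\bG$. For $T\subset[K]$, $\bF_T$ consists of the columns of $\bF$ indexed by $T$. For a subspace $\cC\subset\Fq^K$, $\cC^L$ is the set of $K\times L$ matrices whose columns lie in $\cC$. The $k^{th}$ row of a matrix $\bY$ is $Y_k$. For a set $\cA$ of matrices, $\cA_k$ is the set of their $k^{th}$ rows, and $\bG\cA=\{\bG\mathbf{a}:\mathbf{a}\in\cA\}$. The all-ones vector is $\mathbf{1}$. All random variables take finitely many values. Entropies are in $q$-ary units unless stated otherwise.

\section{Problem Statement}
\subsection{The General $K$ User VLSA$(\Fq,\bF,\bG)$}
We use the model of \cite{YuanSun,HuUlukus}. The matrix $\bF\in\Fq^{M\times K}$ has rank $M$ and no zero column. For $1\le N\le K-M$, a matrix $\bG\in\Fq^{N\times K}$ is called \emph{admissible} if $\rk([\bF;\bG])=M+N$. An instance of VLSA consists of $\bF$ and an admissible $\bG$.

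\subsubsection{Coding Scheme}
A scheme chooses a block length $L$. The inputs $W_1,\dots,W_K\in\Fq^{1\times L}$ are independent and uniform. User $k$ holds a key $Z_k$ of $L_k$ symbols of $\Fq$. The keys are functions of a source key of $L_\Sigma$ symbols that is independent of the inputs. User $k$ sends a message $X_k$ of $L_X$ symbols, which is a function of $(W_k,Z_k)$. With $\bX=(X_1,\dots,X_K)$, the scheme must satisfy
\begin{align}
H(\bF\bW\mid\bX)&=0&&\text{(correctness)},\label{eq:correct}\\
I(\bG\bW;\bX\mid\bF\bW)&=0&&\text{(security)}.\label{eq:secure}
\end{align}
Its message rate is $L_X/L$, its total key rate is $L_\Sigma/L$, and its individual key rates are $L_k/L$.

\subsubsection{Capacity Region $(\cR)$ and Optimal Common Key Rate $(R^*)$}
A tuple $\bR=(R_1,\dots,R_K)$ is achievable if some scheme has $L_k/L\le R_k$ for all $k$. The capacity region $\cR=\cR(\bF,\bG)$ is the closure of the set of achievable tuples. The optimal common key rate is
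\begin{align}
R^*\triangleq\min\{r: r\mathbf{1}\in\cR\}.
\end{align}
The region $\cR$ is the object studied in \cite{HuUlukus}, and $R^*$ is the optimal individual key rate of \cite{YuanSun}.

\subsection{The Key Space $\cC$ and its Subspaces}
Define $\cC\triangleq\{\mathbf{c}\in\Fq^K:\bF\mathbf{c}=\mathbf{0}\}$. Admissibility means that $\bG$ maps $\cC$ onto $\Fq^N$. For $T\subset[K]$, let $\cC_T$ be the subspace of vectors in $\cC$ that vanish outside $T$. Its dimension is
\begin{align}
\nu(T)\triangleq|T|-\rk(\bF_T).
\end{align}

\section{Preliminary Step: Reduction to Additive Keys}\label{sec:prelim}
The messages of a scheme may be arbitrary functions of the inputs and keys. The two lemmas of this section reduce the problem to one about $\cC$ alone. The first is used for all converse bounds, and the second for all schemes.

A \emph{section} of length $L$ is a random matrix $\bY\in\cC^L$ such that $\bG\bY$ is uniform on $\Fq^{N\times L}$ and $\bY$ is a function of $\bG\bY$. In particular, $H(\bY)=NL$.

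\begin{lemma}[From schemes to sections]\label{lem:section}
If $\bR\in\cR$ and $\delta>0$, then there is a section $\bY$, of some length $L$, such that $H(Y_k)\le L(R_k+\delta)$ for all $k\in[K]$.
\end{lemma}
\begin{proof}
Take a scheme with $L_k/L\le R_k+\delta/2$ for all $k$. We first show that $(X_k,Z_k)$ determines $W_k$. Otherwise some key value of positive probability gives the same message for two inputs $w\ne w'$ of User $k$. Extend it to a tuple of keys of positive probability, and fix the other inputs. We obtain two outcomes of positive probability with the same $\bX$. Their values of $\bF\bW$ differ, because column $k$ of $\bF$ is nonzero. This contradicts \eqref{eq:correct}. Hence
\begin{align}
H(W_k\mid\bX)\le H(Z_k)\le L_k.\label{eq:posterior}
\end{align}
Admissibility makes $\bG\bW$ uniform and independent of $\bF\bW$. With \eqref{eq:secure} this gives
\begin{align}
I(\bG\bW;\bX)\le I(\bG\bW;\bF\bW)+I(\bG\bW;\bX\mid\bF\bW)=0.\label{eq:indep}
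\end{align}
For each value $x$ of $\bX$, fix a matrix $\mathbf{w}(x)$ that $\bW$ can take when $\bX=x$, and set $\bY^\circ=\bW-\mathbf{w}(\bX)$. By \eqref{eq:correct}, $\bY^\circ\in\cC^L$. By \eqref{eq:indep}, $\bG\bY^\circ$ is uniform and independent of $\bX$.

Next we remove the randomness that remains in $\bY^\circ$ once $\bG\bY^\circ$ is known. This is the standard functional representation argument, used in the same way in \cite{Farnamfar}. Given $\bX=x$, draw independently for each $u\in\Fq^{N\times L}$ a matrix $\Phi(u)$ from the law of $\bY^\circ$ conditioned on $\{\bX=x,\bG\bY^\circ=u\}$. Let $\bU$ be uniform on $\Fq^{N\times L}$ and independent of $(\bX,\Phi)$, and let $\bY'=\Phi(\bU)$. Then $(\bX,\bY')$ has the same law as $(\bX,\bY^\circ)$. By \eqref{eq:posterior},
\begin{align}
H(Y'_k\mid\bX,\Phi)\le H(Y^\circ_k\mid\bX)=H(W_k\mid\bX)\le L_k.\label{eq:average}
\end{align}
Conditioned on any value of $(\bX,\Phi)$, the matrix $\bY'$ is a section. So \eqref{eq:average} says that a convex combination of the row entropy vectors of finitely many sections is at most $(L_1,\dots,L_K)$. Placing independent sections side by side gives a section, and their lengths and row entropies add. Approximate the weights of the convex combination by rationals, and concatenate in those proportions. This gives the required section.
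\end{proof}

\begin{lemma}[From sets to schemes]\label{lem:cover}
Let $\cA\subset\cC^L$ satisfy $|\bG\cA|\ge\theta q^{NL}$, where $\theta>0$. Put $t=\lfloor\theta^{-1}NL\ln q\rfloor+1$. Then
\begin{align}
\Big(\tfrac1L\log_q\big(t|\cA_k|\big)\Big)_{k\in[K]}\in\cR,
\end{align}
and this tuple is approached by schemes with message rate $1$ and total key rate $N$.
\end{lemma}
\begin{proof}
Take $t$ independent uniform translates of $\bG\cA$ in $\Fq^{N\times L}$. The expected number of uncovered points is at most $q^{NL}e^{-\theta t}<1$, so some $t$ translates cover the whole space. Since $\bG$ maps $\cC^L$ onto $\Fq^{N\times L}$, there are $\mathbf{c}_1,\dots,\mathbf{c}_t\in\cC^L$ such that $\mathcal{B}=\bigcup_i(\cA+\mathbf{c}_i)$ satisfies $\bG\mathcal{B}=\Fq^{N\times L}$. For each $u$ choose $s(u)\in\mathcal{B}$ with $\bG s(u)=u$.

Let the source key $\bU$ be uniform on $\Fq^{N\times L}$. Give row $k$ of $\bZ=s(\bU)$ to User $k$, who sends $X_k=W_k+Z_k$. The scheme is correct because $\bF\bX=\bF\bW$. Since $\bW$ is uniform and independent of $\bU$, the matrix $\bX$ is independent of $\bU$. Therefore $\bG\bW=\bG\bX-\bU$ is independent of $\bX$. As $\bF\bW$ is a function of $\bX$, \eqref{eq:secure} follows. Finally, $Z_k$ takes at most $t|\cA_k|$ values. Over $n$ independent repetitions, User $k$ can store its keys in $\lceil n\log_q(t|\cA_k|)\rceil$ symbols. Let $n\to\infty$.
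\end{proof}

\section{Results}
\subsection{A Closed Form Expression for the Generic Capacity Region}
Define the polyhedron
\begin{align}
\cP\triangleq\Big\{\bR\in\mathbb{R}_+^K:\ \sum_{k\notin T}R_k\ \ge\ N-|T|+\rk(\bF_T)\quad\text{for all }T\subset[K]\Big\}.\label{eq:P}
\end{align}
It depends on $\bF$ and $N$, but not on $\bG$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] Every instance of VLSA satisfies $\cR\subset\cP$.
\item[(b)] For every $K$ and $0<\epsilon\le1$ there is a number $q_0(K,\epsilon)$ with the following property. Let $q\ge q_0$ be any prime power, and let $\bF$ and $N$ be arbitrary. Then all but a fraction at most $q^{-\epsilon/10}$ of the admissible matrices $\bG\in\Fq^{N\times K}$ satisfy
\begin{align}
\cP+\epsilon\mathbf{1}\ \subset\ \cR(\bF,\bG)\ \subset\ \cP.
\end{align}
The schemes also attain the optimal message rate $1$ and the optimal total key rate $N$.
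\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:common}
For the instances covered by Theorem \ref{thm:main}(b),
\begin{align}
\frac{N}{K-M}\ \le\ R^*\ \le\ \frac{N}{K-M}+\epsilon.
\end{align}
\end{corollary}
\begin{proof}
The lower bound is \eqref{eq:P} for a set $T$ of $M$ independent columns. For the upper bound, let $r=N/(K-M)\le1$. Then $(K-|T|)r=N-(|T|-M)r\ge N-\nu(T)$, because $\nu(T)\ge\max\{0,|T|-M\}$. Hence $r\mathbf{1}\in\cP$.
\end{proof}

\begin{remark}[Gain over time-sharing]
Suppose that every $M$ columns of $\bF$ are independent. A set $T$ with $\rk([\bF_T;\bG_T])=\rk(\bF_T)+N$ has $\nu(T)\ge N$, and so $|T|\ge M+N$. Thus every point of the region of \cite{HuUlukus} has $\sum_kR_k\ge M+N$. Corollary \ref{cor:common} reduces this sum to essentially $KN/(K-M)$, which is smaller whenever $K>M+N$. For $K=2M$ and $N=1$ the two sums are $M+1$ and $2$.
\end{remark}

\begin{remark}[Linear keys are insufficient]
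Let $\bF=[1\ \cdots\ 1]$, and consider any scheme $\bX=\bW+\bZ$ in which $\bZ$ is uniform on an $\Fq$-subspace $\mathcal{S}\subset\cC^L$. Security forces $\bG\mathcal{S}=\Fq^{N\times L}$. The summation map $\mathcal{S}_1\times\dots\times\mathcal{S}_K\to\Fq^{1\times L}$ is onto, since its image contains every row of every matrix in $\bG\mathcal{S}$. Its kernel contains $\mathcal{S}$, which has dimension at least $NL$. Hence $\sum_kR_k\ge N+1$ for every $L$. This exceeds $KN/(K-1)$ whenever $N<K-1$.
\end{remark}

\subsection{The $3$ User Instance of Yuan and Sun}
\begin{theorem}\label{thm:YS}
Consider the instance \eqref{eq:YS} over any finite field of characteristic at least $5$. Every $\bR\in\cR$ satisfies
\begin{align}
4R_1+3R_2+4R_3\ge6,\label{eq:KT}
\end{align}
and $6/11\le R^*<0.563$. In particular, $R^*$ is neither $1/2$ nor $2/3$.
\end{theorem}

\begin{remark}[Ranks do not determine the region]\label{rem:ranks}
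Replace $\bG$ in \eqref{eq:YS} by $[1\ \ 2\ \ \gamma]$. For $\gamma\notin\{0,1,2\}$, the ranks of $\bF_T$, $\bG_T$ and $[\bF_T;\bG_T]$ are unchanged for every $T$. The region depends on $\bG$ only through the row space of $[\bF;\bG]$. There are $q+1$ such spaces, each arising from equally many admissible matrices, and the values $\gamma\in\Fq$ give $q$ of them. By Corollary \ref{cor:common}, almost every $\gamma$ therefore has $R^*$ close to $1/2$ when $q$ is large, while $\gamma=3$ has $R^*\ge6/11$. No converse that depends only on these ranks can be tight for all instances.
\end{remark}

\subsection{Fixed Integer Coefficients and Sum-Difference Exponents}
Let $K\ge3$. Let $\ell_k(x,y)=a_kx+b_ky$, $k\in[K]$, be integer linear forms such that no two of $\ell_1,\dots,\ell_K,x-y$ are linearly dependent. Their \emph{sum-difference exponent} $\sigma\in[1,2]$ is the least constant such that
\begin{align}
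H(A-B)\le\sigma\max_{k\in[K]}H(\ell_k(A,B))\label{eq:sigma}
\end{align}
for all finitely supported, possibly dependent, integer random variables $A,B$.

For every large prime $p$ the forms remain pairwise independent modulo $p$. They define a VLSA instance over $\mathbb{F}_p$ with $M=K-2$ and $N=1$. Namely, choose $\bF$ with kernel $\cC=\{(\ell_k(x,y))_{k\in[K]}:x,y\in\mathbb{F}_p\}$, and choose $\bG$ to map $(\ell_k(x,y))_k$ to $x-y$. No column of $\bF$ is zero, because a vector of $\cC$ with two zero coordinates is zero. Write $R^*(p)$ for the optimal common key rate of this instance.

\begin{theorem}\label{thm:kakeya}
As $p\to\infty$ through the primes, $R^*(p)\to1/\sigma$.
\end{theorem}

\begin{remark}
The forms $(y,-x-y,x)$ give exactly \eqref{eq:YS}. Their exponent is the one studied by Katz and Tao \cite{KatzTao} and Lemm \cite{Lemm}, and as far as we know its value is undetermined. The numbers in Theorem \ref{thm:YS} come from the classical arguments. Any sharper estimate of the exponent transfers to the key rate through Theorem \ref{thm:kakeya}. See \cite{Farnamfar,GHZ,Gaussian} for recent work on these exponents.
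\end{remark}

\begin{remark}
The arithmetic Kakeya conjecture, in the entropy form of \cite{GreenRuzsa}, states that the infimum of $\sigma$ over all choices of forms is $1$. By Theorem \ref{thm:kakeya}, it holds if and only if the supremum of $\lim_pR^*(p)$ over these VLSA instances is $1$. For the same matrices $\bF$ and generic $\bG$, Corollary \ref{cor:common} gives the value $1/2$.
\end{remark}

\subsection{Structure of Proofs}
Section \ref{sec:converse} proves the lower bounds, which are Theorem \ref{thm:main}(a) and \eqref{eq:KT}. Section \ref{sec:ach} proves the upper bounds, which are Theorem \ref{thm:main}(b) and $R^*<0.563$. Section \ref{sec:match} proves Theorem \ref{thm:kakeya}.

\section{Toy Examples}
In each example the users send $X_k=W_k+Z_k$, where $\bF\bZ=\mathbf{0}$ and $\bG\bZ$ is uniform. Correctness and security then follow as in Lemma \ref{lem:cover}.

\begin{example}[Keys from a subfield]\label{ex:F4}
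Over $\mathbb{F}_4=\{0,1,\omega,\omega+1\}$, let $\bF=[1\ 1\ 1]$ and $\bG=[0\ 1\ \omega]$. Let $Z_2,Z_3$ be independent uniform bits, and let $Z_1=Z_2+Z_3$. Then $Z_2+\omega Z_3$ is uniform on $\mathbb{F}_4$. Each key is half a symbol, so $R^*=1/2$ by Theorem \ref{thm:main}(a).
\end{example}

\begin{example}[Keys from an interval]\label{ex:interval}
Let $p\ge5$ be prime, $\gamma=\lceil\sqrt p\,\rceil$, $\bF=[1\ 1\ 1]$ and $\bG=[0\ 1\ \gamma]$. Write a uniform integer in $\{0,\dots,p-1\}$ as $Z_2+\gamma Z_3$ with $0\le Z_2,Z_3<\gamma$, and set $Z_1=-Z_2-Z_3$. Each key takes fewer than $2\gamma$ values, so $R^*\le\log_p(2\gamma)$, which tends to $1/2$.
\end{example}
The subfield in Example \ref{ex:F4} is closed under the arithmetic of $\bF$. A prime field has no proper subfield, but Example \ref{ex:interval} shows that approximate closure is enough. The general scheme needs approximately closed sets for arbitrary coefficients, in every field and of every size.

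\begin{example}[Vector linear keys can beat time-sharing]
Over $\mathbb{F}_5$, index five users by $\alpha\in\mathbb{F}_5$. Let column $\alpha$ of $\bF$ be $(1,\alpha)^T$, and let entry $\alpha$ of $\bG$ be $\alpha^3$. Choose $(c_\alpha)$ uniformly subject to $\sum c_\alpha=\sum c_\alpha\alpha=\sum c_\alpha\alpha^2=0$. With $L=2$, set $Z_\alpha=(c_\alpha,\alpha c_\alpha)$. Then $\bF\bZ=\mathbf{0}$, and $\bG\bZ=(\sum c_\alpha\alpha^3,\sum c_\alpha\alpha^4)$ is uniform because the Vandermonde matrix is invertible. The common key rate is $1/2$, whereas time-sharing needs at least $3/5$.
\end{example}

\section{Proof of Converse}\label{sec:converse}
By Lemma \ref{lem:section}, it suffices to prove each bound for sections, with $H(Y_k)/L$ in place of $R_k$.

\subsection{Proof of the Bound: $\cR\subset\cP$}
Let $\bY$ be a section of length $L$, and let $T\subset[K]$. Once the rows outside $T$ are fixed, $\bY$ lies in a coset of $(\cC_T)^L$. Hence
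\begin{align}
NL=H(\bY)\le\sum_{k\notin T}H(Y_k)+L\nu(T),
\end{align}
which is the inequality in \eqref{eq:P}. This proves Theorem \ref{thm:main}(a).\hfill$\square$

\subsection{Proof of the Bound: $4R_1+3R_2+4R_3\ge6$}
This is the entropy version of the argument of Katz and Tao \cite{KatzTao}. Let $\bY$ be a section for \eqref{eq:YS}, and put $A=Y_3$ and $B=Y_1$. Then $Y_2=-(A+B)$ and $\bG\bY=A-B$. So $H(A,B)=L$, and $A-B$ determines $(A,B)$.

Let $B'$ be a conditionally independent copy of $B$ given $A$, and let $v=(A,B,B')$. Then
\begin{align}
H(v)=2L-H(A).\label{eq:Hv}
\end{align}
Define three functions of a triple,
\begin{align}
f_1(a,b,b')=(a+b,\,a+b'),\qquad f_2(a,b,b')=(b,\,b'),\qquad f_3(a,b,b')=(a+b,\,b').
\end{align}
We build a Markov chain $v_0,v_1,v_2,v_3$, where $v_i=(A_i,B_i,B_i')$. Let $v_0$ have the law of $v$. Draw $v_i$ from the law of $v$ conditioned on $f_i(v)=f_i(v_{i-1})$. Each $v_i$ has the law of $v$, so
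\begin{align}
H(v_0,v_1,v_2,v_3)=4H(v)-\sum_{i=1}^3H(f_i(v))\ \ge\ 4H(v)-3H(A+B)-3H(B).\label{eq:lower}
\end{align}

We claim that $(v_0,A_2,B_3)$ determines the whole chain. The equalities $f_i(v_{i-1})=f_i(v_i)$ give
\begin{align}
B_0-B_0'=B_1-B_1'=B_2-B_2',\qquad A_2+B_2=A_3+B_3,\qquad B_2'=B_3'.
\end{align}
Consequently,
\begin{align}
A_3-B_3'=A_2+B_2-B_3-B_2'=A_2-B_3+B_0-B_0'.
\end{align}
The right side is known. Since $(A_3,B_3')$ has the law of $(A,B)$, its difference determines it. Thus $v_3$ is known. Next, $B_2=A_3+B_3-A_2$ and $B_2'=B_3'$ give $v_2$. Finally, $(B_1,B_1')=(B_2,B_2')$ and $A_1=A_0+B_0-B_1$ give $v_1$. This proves the claim, and so
\begin{align}
H(v_0,v_1,v_2,v_3)\le H(v)+H(A)+H(B).\label{eq:upper}
\end{align}
Combining \eqref{eq:Hv}, \eqref{eq:lower} and \eqref{eq:upper},
\begin{align}
6L\le4H(B)+3H(A+B)+4H(A)=4H(Y_1)+3H(Y_2)+4H(Y_3).
\end{align}
This proves \eqref{eq:KT}, and hence $R^*\ge6/11$.\hfill$\square$

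\section{Proof of Achievability}\label{sec:ach}
By Lemma \ref{lem:cover}, we need a subset of $\cC^L$ whose rows take few values and whose image under $\bG$ is large.

\subsection{Useful Lemmas}
The first lemma is the standard collision bound for universal hashing.

\begin{lemma}\label{lem:collision}
Let $S$ and $\Omega$ be nonempty finite sets. For a map $\phi:S\to\Omega$, let $Q(\phi)$ be the fraction of pairs $(s,s')\in S^2$ with $\phi(s)=\phi(s')$. Then $|\phi(S)|\ge1/Q(\phi)$. If $\phi$ is random and $\Pr(\phi(s)=\phi(s'))=1/|\Omega|$ for all $s\ne s'$, then
\begin{align}
\mathbb{E}\,Q(\phi)\le1/|S|+1/|\Omega|.
\end{align}
\end{lemma}
\begin{proof}
The first statement is the Cauchy--Schwarz inequality applied to the sizes of the fibers of $\phi$. For the second, separate the pairs with $s=s'$ from the others.
\end{proof}

The second lemma supplies nested sets that take the place of subfields.

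\begin{lemma}[Nested almost invariant sets]\label{lem:invariant}
For every $K\ge2$ and $\delta>0$ there is a constant $D=D(K,\delta)$ with the following property. Let $\Fq$ be any finite field, let $\Lambda\subset\Fq$ have at most $K^2$ elements, and let $1\ge r_1\ge\dots\ge r_K\ge0$. Then there are subsets $V_1\supset\dots\supset V_K\ni0$ and $V_1',\dots,V_K'$ of $\Fq$ such that, for all $k$,
\begin{enumerate}
\item[(P1)] $|V_k|\ge q^{r_k}/(2K)$,
\item[(P2)] $|V_k'|\le Dq^{r_k+\delta}$,
\item[(P3)] $V_k'$ contains every sum of at most $K$ terms $\lambda z$ with $\lambda\in\Lambda\cup\{1\}$ and $z\in V_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find a set of bounded size that grows slowly. Put $E_0=\{0,1\}$ and
\begin{align}
E_{n+1}=\Big\{\sum_{i=1}^K\lambda_ie_i:\ \lambda_i\in\Lambda\cup\{1\},\ e_i\in E_n\Big\}\supset E_n.
\end{align}
By induction, every element of $E_n$ is a sum of at most $K^n$ monomials in the elements of $\Lambda$, each of degree at most $n$. There are at most $(n+1)^{K^2}$ such monomials, and each has at most $K^n+1\le K^{n+1}$ possible multiplicities. Therefore
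\begin{align}
\log_2|E_n|\le(n+1)^{K^2+1}\log_2K.\label{eq:growth}
\end{align}
Choose $n_0=n_0(K,\delta)$ so that $(1+\delta)^{n_0}$ exceeds the right side of \eqref{eq:growth} at $n=n_0$. Since $\log_2|E_0|=1$, some $n<n_0$ satisfies $|E_{n+1}|\le|E_n|^{1+\delta}$. Write $E=E_n$ and $E'=E_{n+1}$. Then
\begin{align}
2\le|E|\le|E'|\le|E|^{1+\delta},\qquad |E'|\le D\triangleq K^{(n_0+1)^{K^2+1}}.\label{eq:digits}
\end{align}

Now we use $E$ as a set of digits. Let $m_k=\lceil r_k\log q/\log|E|\rceil$. For $\beta_1,\dots,\beta_{m_1}\in\Fq$, define
\begin{align}
V_k=\Big\{\sum_{u=1}^{m_k}\beta_ue_u:e_u\in E\Big\},\qquad V_k'=\Big\{\sum_{u=1}^{m_k}\beta_ue_u:e_u\in E'\Big\}.
\end{align}
The sets $V_k$ are nested and contain $0$, because $0\in E$. Property (P3) holds digit by digit, by the definition of $E'$. Property (P2) follows from \eqref{eq:digits}, since $|V_k'|\le|E'|^{m_k}\le Dq^{r_k(1+\delta)}$ and $r_k\le1$.

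For (P1), choose the $\beta_u$ independently and uniformly. Let $Q_k$ be the collision fraction of the map $E^{m_k}\to\Fq$ given by $(e_u)\mapsto\sum_u\beta_ue_u$. Two distinct digit strings collide with probability $1/q$. Lemma \ref{lem:collision} gives $\mathbb{E}\,Q_k\le|E|^{-m_k}+q^{-1}\le2q^{-r_k}$. Hence some choice of the $\beta_u$ has $\sum_kq^{r_k}Q_k\le2K$. For that choice, $|V_k|\ge1/Q_k\ge q^{r_k}/(2K)$ for all $k$.
\end{proof}

\subsection{Construction of the Keys}\label{sec:construct}
Fix $\delta>0$ and a point $\mathbf{r}\in\cP\cap[0,1]^K$. Relabel the users so that $r_1\ge\dots\ge r_K$. Let $J$ be the set of indices $j$ such that column $j$ of $\bF$ lies in the span of the earlier columns, and let $I=[K]\setminus J$. The columns indexed by $I$ are independent. So \eqref{eq:P} with $T=I$ gives
\begin{align}
\sum_{j\in J}r_j\ge N.\label{eq:enough}
\end{align}
Each column $j\in J$ is a combination of the columns $i\in I$ with $i<j$. Thus there are coefficients $\lambda_{ij}$ such that $\cC$ consists of the vectors $\mathbf{z}$ in which $(z_j)_{j\in J}$ is arbitrary and
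\begin{align}
z_i=\sum_{j\in J,\ j>i}\lambda_{ij}z_j,\qquad i\in I.\label{eq:systematic}
\end{align}
Because of the ordering, a user in $I$ only has to cancel keys whose target rates are no larger than its own.

Apply Lemma \ref{lem:invariant} with $\Lambda=\{\lambda_{ij}\}$, and define
\begin{align}
\cA\triangleq\{\mathbf{z}\in\cC:\ z_j\in V_j\text{ for all }j\in J\}.
\end{align}
This set does not depend on $\bG$. In \eqref{eq:systematic} we have $z_j\in V_j\subset V_i$. So (P3) gives $\cA_k\subset V_k'$ for every $k\in[K]$. By (P2), (P1) and \eqref{eq:enough},
\begin{align}
|\cA_k|\le Dq^{r_k+\delta},\qquad |\cA|=\prod_{j\in J}|V_j|\ge(2K)^{-K}q^N.\label{eq:sizes}
\end{align}

Let $\bG$ be uniform on all of $\Fq^{N\times K}$. Two distinct vectors have the same image with probability $q^{-N}$. By Lemma \ref{lem:collision} and \eqref{eq:sizes}, the collision fraction of $\bG$ on $\cA$ has mean at most $2(2K)^Kq^{-N}$. If $|\bG\cA|<q^{N-\delta}$, this fraction exceeds $q^{\delta-N}$. Markov's inequality therefore gives
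\begin{align}
\Pr\big(|\bG\cA|<q^{N-\delta}\big)\le2(2K)^Kq^{-\delta}.\label{eq:bad}
\end{align}
Suppose that $\bG$ is admissible and $|\bG\cA|\ge q^{N-\delta}$. Apply Lemma \ref{lem:cover} with $L=1$ and $\theta=q^{-\delta}$. For $q$ large in terms of $K$ and $\delta$,
\begin{align}
t|\cA_k|\le(1+Kq^\delta\ln q)Dq^{r_k+\delta}\le q^{r_k+3\delta}.
\end{align}
Hence $\mathbf{r}+3\delta\mathbf{1}\in\cR$, with message rate $1$ and total key rate $N$.

\subsection{Completing the Proof of Theorem \ref{thm:main}}
Take $\delta=1/\lceil4/\epsilon\rceil$, so that $\epsilon/5\le\delta\le\epsilon/4$. Apply Section \ref{sec:construct} to every point of the grid $\cP\cap\{0,\delta,2\delta,\dots,1\}^K$. A uniform matrix $\bG$ is admissible with probability
\begin{align}
\prod_{i=0}^{N-1}\big(1-q^{-(K-M-i)}\big)\ge\prod_{i\ge1}(1-2^{-i})>\tfrac14.
\end{align}
By \eqref{eq:bad} and the union bound, the fraction of admissible matrices that fail at some grid point is at most $8(2K)^K(1+1/\delta)^Kq^{-\delta}$. For $q\ge q_0(K,\epsilon)$ this is at most $q^{-\delta/2}\le q^{-\epsilon/10}$.

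Fix any other admissible $\bG$, and let $\bR\in\cP$. The truncated tuple $\bar R_k=\min\{R_k,1\}$ is also in $\cP$. Indeed, for $T\subset[K]$ put $T'=\{k\notin T:R_k>1\}$. Since $\nu(T\cup T')\le\nu(T)+|T'|$,
\begin{align}
\sum_{k\notin T}\bar R_k=|T'|+\sum_{k\notin T\cup T'}R_k\ge|T'|+N-\nu(T\cup T')\ge N-\nu(T).
\end{align}
Round each $\bar R_k$ up to a multiple of $\delta$. This gives a grid point $\mathbf{r}\le\bR+\delta\mathbf{1}$. We have $\mathbf{r}+3\delta\mathbf{1}\in\cR$ and $4\delta\le\epsilon$, so $\bR+\epsilon\mathbf{1}\in\cR$.\hfill$\square$

\begin{remark}[Summation]
The threshold $q_0$ from this proof is very large. For $\bF=[1\ \cdots\ 1]$, explicit sets can replace Lemma \ref{lem:invariant}. Identify $\Fq$ with $\mathbb{F}_p^s$, and write $sr_k=i+\varphi$ with $i$ an integer and $0\le\varphi<1$. Let $V_k$ consist of the vectors whose first $i$ coordinates are arbitrary, whose next coordinate, if any, lies in $\{0,\dots,\lceil p^\varphi\rceil-1\}$, and whose other coordinates vanish. These sets are nested, $q^{r_k}\le|V_k|\le2q^{r_k}$, and the sum of $K$ copies of $V_k$ has at most $K|V_k|$ elements. Thus $|\cA|\ge q^N$ and $|\cA_k|\le2Kq^{r_k}$. For a given $\mathbf{r}$, the argument above allows $\theta=\eta/8$ for all but a fraction $\eta$ of the admissible $\bG$. Each key then exceeds $r_k\log_2q$ bits by at most $\log_2\big(2K(1+8\eta^{-1}N\ln q)\big)$ bits, for every $q$.
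\end{remark}

\subsection{Completing the Proof of Theorem \ref{thm:YS}}
When $N=1$, any distribution on $\cC$ can be turned into a perfectly secure scheme. We pass from entropies to sets as in \cite{Ruzsa}, and then use a random projection in the manner of \cite{GreenRuzsa}.

\begin{lemma}\label{lem:hash}
Let $N=1$, and let $\bY$ be a random vector in $\cC$ with $h=H(\bG\bY)>0$. Then $\big(H(Y_k)/h\big)_{k\in[K]}\in\cR$.
\end{lemma}
\begin{proof}
Fix $0<\delta<h/2$, and form a $K\times n$ matrix whose columns are independent copies of $\bY$. Let $\cA^\circ\subset\cC^n$ be the set of outcomes that meet two conditions. First, for each $k$ the value of row $k$ has probability at least $q^{-n(H(Y_k)+\delta)}$. Second, the image under $\bG$ has probability at most $q^{-n(h-\delta)}$. By the law of large numbers, $\cA^\circ$ has probability at least $1/2$ for large $n$. Hence, for large $n$,
\begin{align}
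|\cA_k^\circ|\le q^{n(H(Y_k)+\delta)},\qquad|\bG\cA^\circ|\ge\tfrac12q^{n(h-\delta)}\ge q^L,\qquad\text{where }L=\lfloor n(h-2\delta)\rfloor.
\end{align}
Apply Lemma \ref{lem:collision} to the set $\bG\cA^\circ$ and to right multiplication by a uniform matrix $\boldsymbol{\Gamma}\in\Fq^{n\times L}$. Some $\boldsymbol{\Gamma}$ has $|\bG\cA^\circ\boldsymbol{\Gamma}|\ge q^L/2$. The set $\cA=\cA^\circ\boldsymbol{\Gamma}$ lies in $\cC^L$ and has $|\cA_k|\le|\cA_k^\circ|$. Lemma \ref{lem:cover} with $\theta=1/2$ gives key rates at most
\begin{align}
\frac{n(H(Y_k)+\delta)+\log_q(1+2L\ln q)}{L}.
\end{align}
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

For \eqref{eq:YS}, take $\bY=(B,-A-B,A)^T$, so that $\bG\bY=A-B$. Let $(A,B)$ have the following distribution, which is of the kind used in \cite{Lemm}.
\begin{align*}
\begin{array}{c|ccccc}
(A,B)&(-1,1)&(0,1)&(0,0)&(1,0)&(1,-1)\\\hline
\text{probability}&0.03&0.22&0.50&0.22&0.03\\
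A+B&0&1&0&1&0\\
A-B&-2&-1&0&1&2
\end{array}
\end{align*}
The five differences are distinct in characteristic at least $5$. In nats,
\begin{align}
H(A)=H(B)&=H(0.03,\,0.72,\,0.25)<0.6884,\\
H(A+B)&=H(0.44,\,0.56)<0.6860,\\
H(A-B)&=H(0.03,\,0.22,\,0.50,\,0.22,\,0.03)>1.2231.
\end{align}
By Lemma \ref{lem:hash}, $R^*\le0.6884/1.2231<0.563$.\hfill$\square$

\section{Matching Key Rates with Exponents: $R^*(p)\to1/\sigma$}\label{sec:match}
The two steps below adapt to VLSA the comparison of integers with prime fields in \cite{GreenRuzsa}.

\subsection{Proving $\limsup_pR^*(p)\le1/\sigma$}
Fix $0<\delta<1$. By the definition of $\sigma$, there is a finitely supported integer pair $(A,B)$ with $H(A-B)>(\sigma-\delta)\max_kH(\ell_k(A,B))$. For large $p$, reduction modulo $p$ preserves $H(A-B)$ and does not increase any $H(\ell_k(A,B))$. Lemma \ref{lem:hash}, applied to $Y_k=\ell_k(A,B)\bmod p$, gives $R^*(p)\le1/(\sigma-\delta)$. Let $p\to\infty$ and then $\delta\to0$.

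\subsection{Proving $\liminf_pR^*(p)\ge1/\sigma$}
Fix $p$ and $\delta>0$. Lemma \ref{lem:section} gives a section $\bY$ of length $L$ with $H(Y_k)\le L(R^*(p)+\delta)$ for all $k$. There are unique random integer vectors $A,B\in\{0,\dots,p-1\}^L$ such that $Y_k\equiv\ell_k(A,B)\pmod p$ for all $k$. Since $A-B$ is uniform modulo $p$, we have $H(A-B)\ge L$.

Let $c=\max_k(|a_k|+|b_k|)$. Each coordinate of the integer vector $\ell_k(A,B)$ lies in a fixed interval of at most $cp$ integers. Given its residue, it has at most $c$ possible values. Hence
\begin{align}
H(\ell_k(A,B))\le H(Y_k)+L\log_pc.
\end{align}
Inequality \eqref{eq:sigma} also holds for vectors in $\mathbb{Z}^L$. To see this, apply the additive map $z\mapsto\sum_iz_im^{i}$. For a large integer $m$ it is injective on the finitely many values involved, so it preserves all the entropies. We obtain $L\le\sigma L(R^*(p)+\delta+\log_pc)$. Letting $\delta\to0$,
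\begin{align}
R^*(p)\ge1/\sigma-\log_pc.
\end{align}
This completes the proof of Theorem \ref{thm:kakeya}.\hfill$\square$

\section{Conclusion}
Over large fields, the capacity region of individual key rates in VLSA approaches the polyhedron \eqref{eq:P}, for every computed function and almost every protected function. This holds with perfect secrecy and at the optimal message and total key rates. For the instance posed by Yuan and Sun, neither of the previously known bounds is tight, and the limiting optimum is the reciprocal of the Katz--Tao exponent. Its exact value remains open, as does the region for exceptional matrices in general and over a fixed small field. Our key generation is an existence result, since it requires a preimage under $\bG$ from a structured set. An efficient way to generate such keys, and an extension to colluding users, are natural next steps.

\end{document}
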